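\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\KV}{\mathrm{K}(\mathbf{Var}_\CC)}
\newcommand{\KS}{\mathrm{K}(\mathbf{Stck}_\CC)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
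\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\cone}{cone}

\title{\bf Virtual Classes of $\SL_2$-Character Stacks Are Not Point Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every genus $g\ge 2$, the virtual class of the twisted $\SL_2$-character stack in the Grothendieck ring of complex stacks is not a rational function of the class of the affine line, although its $E$-polynomial is given by a polynomial point count. The same failure occurs for the $\SL_2$-character stack of every closed non-orientable surface of odd genus at least three. Thus the polynomial formulas known for these spaces do not lift to the Grothendieck ring.

The obstruction is $2$-torsion in Ekedahl's invariants. We control it in all genera by a positivity theorem, which comes from comparing the two convolutions of integral motives on $\SL_2$ modulo motives induced from the Borel subgroup.
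\end{abstract}

\section{Introduction}

Let $G$ be a complex linear algebraic group and $M$ a closed connected manifold. The homomorphisms $\pi_1(M)\to G$ form the representation variety $R_G(M)$, and its quotient by conjugation is the character stack $\mathfrak X_G(M)=[R_G(M)/G]$. For the orientable surface $\Sigma_g$ of genus $g$, it is customary to allow a central twist in the relation. For $\SL_2$ this gives two varieties
\[
R_g^{\pm}=\Big\{(A_1,B_1,\dots,A_g,B_g)\in \SL_2^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=\pm1\Big\}.
\]
The quotient of the twisted variety $R_g^-$ is the smooth moduli space that corresponds, under non-abelian Hodge theory, to rank two Higgs bundles with fixed determinant of odd degree.

Two methods have been used to study these spaces. The arithmetic method of Hausel and Rodr\'iguez-Villegas \cite{HRV} counts points over finite fields and deduces the $E$-polynomial. The geometric method of Logares, Mu\~noz and Newstead \cite{LMN} cuts the variety into pieces. Both apply to $R_g^-$ \cite{Mer,MM}, and they give the $E$-polynomial of $[R_g^-/\SL_2]$ as
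\begin{equation}\label{eq:E}
(q^3-q)^{2g-2}+(q^2-1)^{2g-2}-2^{2g-1}(q^2+q)^{2g-2}+(2^{2g-1}-1)(q^2-q)^{2g-2}.
\end{equation}

The geometric method has since been organized into Topological Quantum Field Theories (TQFTs), by Gonz\'alez-Prieto \cite{GP} for representation varieties and by Gonz\'alez-Prieto, Hablicsek and Vogel \cite{GHV,GHV2} for character stacks. These TQFTs compute a finer invariant, the virtual class in a Grothendieck ring. We use Ekedahl's ring of stacks \cite{Eke},
\[
\KS=\KV\big[q^{-1},(q^n-1)^{-1}: n\ge1\big],\qquad q=[\AA^1],
\]
which is the target of the evaluation map of \cite{GHV}.

A basic question for this programme is whether, for a connected reductive group, the virtual class contains anything beyond the point count. For $\SL_2$ the literature suggests that it does not. The arXiv version of \cite{GP} states polynomial formulas for the virtual classes in every genus, with punctures of Jordan type or with holonomy $-1$. Vogel \cite[Chapter 5]{Vog} obtains polynomial formulas for orientable and non-orientable surfaces after imposing that classes be multiplicative in $\PP^1$-fibrations.

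\subsection*{Failure of the point count}

We prove that the virtual class does contain more, already for $\SL_2$. Let $N_r$ be the connected sum of $r$ real projective planes.

\begin{theorem*}
For every $g\ge2$, the classes of $R_g^-$ and $[R_g^-/\SL_2]$ in $\KS$ are not rational functions of $q$. In particular, the class of $[R_g^-/\SL_2]$ is not \eqref{eq:E}. For every odd $r\ge3$, the classes of $R_{\SL_2}(N_r)$ and $\mathfrak X_{\SL_2}(N_r)$ are not rational functions of $q$ either.
\end{theorem*}

The conclusion persists when Jordan punctures are added (Corollary \ref{cor:punctures}). Hence the formulas of \cite{GP} with $g\ge2$ and an odd number of punctures of trace $-2$ do not hold in $\KV$, and a relation such as the one in \cite{Vog} is necessary. The computations of $E$-polynomials are not affected. It also follows that $R_g^-$ has no stratification by products of tori and affine spaces, in contrast with Mellit's decomposition of $\mathrm{GL}_n$-character varieties with a regular semisimple puncture \cite{Mel}.

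\subsection*{Positivity of torsion}

The invariant we use is the torsion polynomial $\tau$, a part of Ekedahl's invariants. It is the additive invariant of varieties whose value on a smooth projective variety $X$ is
\[
\tau(X)=\sum_w \dim_{\mathbb F_2}\big(H^w(X,\ZZ)[2]\big)\,t^w .
\]
For open varieties its coefficients are alternating sums, and torsion can cancel. Our main result shows that such cancellation is under control for representation varieties. Inequalities between polynomials are meant coefficient by coefficient.

\begin{theorem*}
There are polynomials $P_k^{\pm}\in\ZZ[t]$ with non-negative coefficients such that
\[
\tau(R_g^{\pm})=t^2(t^2-1)\,P^{\pm}_{2g},\qquad \tau(R_{\SL_2}(N_r))=t^2(t^2-1)\,P_r^+ .
\]
They satisfy $P_{k+1}^{\pm}\ge (t^2+t^4)\,P_k^{\mp}$ and $P_3^+\ge t^6$.
\end{theorem*}

The bound on $P_3^+$ is a birational argument of the classical kind of Artin and Mumford \cite{AM,CTO}, given in Section \ref{sec:AM}. The torsion that it produces in higher genus lies in a codimension which grows linearly with the genus, so a different argument is needed there. In Sections \ref{sec:conv} and \ref{sec:purity} we prove that the varieties entering the genus recursion have the same motive with and without compact supports, up to mixed Tate motives. Their torsion then behaves like that of a smooth projective variety. The idea that these two operations should agree modulo parabolic induction comes from the theory of character sheaves, through Lusztig's cleanness theorem and Deligne--Lusztig duality (see \cite{YD}). We need an integral motivic version, and we prove it directly.

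We do not decide whether the class of the untwisted variety $R_g^+$ is a polynomial in $q$; see Remark \ref{rem:open}.

\section{Torsion in the Grothendieck ring}\label{sec:torsion}

All varieties are complex and may be reducible. By Bittner's presentation of $\KV$ \cite{Bit} and the blow-up formula for integral cohomology, $\tau$ extends uniquely to an additive map $\KV\to\ZZ[t]$, and $\tau(qx)=t^2\tau(x)$. It therefore extends to $\KS\to\mathbb Q(t)$. Since $\tau(1)=0$, it vanishes on every rational function of $q$.

\begin{lemma}\label{lem:top}
Let $X$ have pure dimension $d$, and let $\bar X_i$ be smooth projective models of its components. The coefficient of $t^{2d-2}$ in $\tau(X)$ is $\sum_i\dim H^3(\bar X_i,\ZZ)[2]$.
\end{lemma}

\begin{proof}
The class $[X]-\sum[\bar X_i]$ is a combination of smooth projective varieties of dimension less than $d$, whose $H^{2d-2}$ is torsion free. By Poincar\'e duality and universal coefficients, $H^{2d-2}(\bar X_i,\ZZ)$ and $H^3(\bar X_i,\ZZ)$ have isomorphic torsion.
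\end{proof}

Let $\DM(Y)$ be the category of constructible cdh-motives over $Y$ with integral coefficients. We use its six operations and its duality \cite{CD}, and the compatibility of exterior products with direct images and with duality \cite{JY}. We write $\Gamma_c$ and $\Gamma$ for the two direct images to the point, and abbreviate $\Gamma_c(\one_X)$ and $\Gamma(\one_X)$ to $\Gamma_c(X)$ and $\Gamma(X)$.

Angle brackets denote the thick subcategory generated by the Tate twists of the listed objects. Thus $\cT=\langle\one\rangle\subset\DM(\CC)$ is the category of mixed Tate motives. We write $M\equiv M'\bmod\mathcal A$ if $M$ and $M'$ become isomorphic in the Verdier quotient by $\mathcal A$.

Let $j$ be an open immersion with closed complement $i$. The cone of $j_!M\to j_*M$ is $i_*i^*j_*M$, and we call $i^*j_*M$ the \emph{link} of $M$. Links commute with smooth pull-back, proper push-forward and exterior products. By purity, the link of $\one$ along a simple normal crossings divisor lies in the subcategory generated by the constant motives of the strata.

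\begin{lemma}\label{lem:pos}
Let $X$ be a variety.
\begin{enumerate}
\item[(i)] If $\Gamma_c(X)\in\cT$, then $\tau(X)=0$.
\item[(ii)] If $X$ is smooth and $\Gamma_c(X)\equiv\Gamma(X)\bmod\cT$, then $\tau(X)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the weight complexes of Gillet and Soul\'e \cite{GS} in Bondarko's form. The category $\DM(\CC)$ has a bounded weight structure whose heart is the category of Chow motives, that is, of summands of sums of objects $\Gamma(Y)(n)[2n]$ with $Y$ smooth projective \cite{Bon1}. An additive functor from the heart to an abelian category extends to a homological functor $E$ that kills all non-zero shifts of the heart \cite[Theorem 2.1.2]{Bon2}.

Fix $w$, apply this to the functor $H^w(-,\ZZ)[2]$, and put $E^a(M)=E(M[a])$. The number
\[
\sum_a(-1)^a\dim E^a(\Gamma_c(X))
\]
is additive in $X$ and equals the coefficient of $t^w$ in $\tau(X)$ for smooth projective $X$, hence for all $X$. The functors $E^a$ vanish on $\one(n)[2n]$, and therefore on $\cT$. This proves (i), and shows that the $E^a$ factor through the quotient by $\cT$.

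For (ii), choose a smooth compactification of $X$ with simple normal crossings boundary, and let $Y_i$ be the disjoint union of the $i$-fold intersections of boundary components. Then $\Gamma_c(X)$ is an iterated extension of the objects $\Gamma(Y_i)[-i]$, and $\Gamma(X)$ of the objects $\Gamma(Y_i)(-i)[-2i][i]$, for $i\ge0$. Hence $E^a(\Gamma_c(X))=0$ for $a<0$, and $E^a(\Gamma(X))=0$ for $a>0$. These groups are isomorphic by hypothesis, so only $a=0$ contributes to the sum.
\end{proof}

\section{Convolution on $\SL_2$}\label{sec:conv}

From now on $G=\SL_2$. Let $B=TU$ be the upper triangular subgroup. We identify $T$ with $\GG_m$ by the upper left entry, and put $T^\circ=T\setminus\{\pm1\}$. Let
\[
\tilde G=\{(z,\ell)\in G\times\PP^1 : z\ell=\ell\},
\]
with its proper projection $\pi\colon\tilde G\to G$. We write $\lambda$ both for the projection $B\to T$ and for the smooth map $\tilde G\to T$ given by the eigenvalue on $\ell$. Finally, put
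\[
\sigma(\theta)=\begin{pmatrix}0&-1\\1&\theta\end{pmatrix}.
\]
The image of $\sigma\colon\AA^1\to G$ is the coset $\sigma(0)U$. If $v$ is a cyclic vector for $z\in G$, then $z$ has matrix $\sigma(\tr z)$ in the basis $(v,zv)$.

\subsection{Class varieties}

\begin{definition}
A \emph{class variety} is a $\PGL_2$-variety $X$ with a map $\varphi\colon X\to G$ that is equivariant for conjugation. We put $X(z)=\varphi^{-1}(z)$, $X_!=\varphi_!\one$ and $X_*=\varphi_*\one$. The \emph{convolution} $X\star Y$ is $X\times Y$ with the product of the two maps to $G$.
\end{definition}

Convolution is commutative up to isomorphism, by $(x,y)\mapsto(\varphi(x)\cdot y,x)$. For motives on $G$, put $M\star_!M'=m_!(M\boxtimes M')$ and $M\star_*M'=m_*(M\boxtimes M')$, where $m$ is the multiplication. Duality exchanges the two products, and we have
\[
(X\star Y)_!=X_!\star_!Y_!,\qquad (X\star Y)_*=X_*\star_*Y_*.
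\]

Let $\mathrm{sq}\colon T\to T$ be the squaring map, let $\delta_z$ denote the unit motive of a point $z$, and set
\[
\cK=\langle\delta_1,\ \delta_{-1},\ \one_T,\ \mathrm{sq}_*\one\rangle\subset\DM(T).
\]
Inspection of the generators shows that $\cK$ is stable under duality and under convolution on $T$, and that $\Gamma_c(\cK)\subset\cT$. For $\kappa\in\cK$, let $\kappa_B$ be $\lambda^*\kappa$ extended by zero from $B$ to $G$, and let $\Ind\kappa=\pi_*\lambda^*\kappa$. Define two subcategories of $\DM(G)$ by
\[
\cB=\langle\one_G,\ \kappa_B : \kappa\in\cK\rangle,\qquad
\cE=\langle\one_G,\ \kappa_B,\ \Ind\kappa : \kappa\in\cK\rangle .
\]
Both are stable under duality. Regarding $\kappa$ as a motive on $G$ supported on $T$, we have $\kappa'_B\star_!\kappa=(\kappa'\star_!\kappa)_B$ and $\one_G\star_!\kappa=\one_G\otimes\Gamma_c(\kappa)$. Together with duality, this gives
\begin{equation}\label{eq:BK}
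\cB\star_!\cK\subset\cB,\qquad \cB\star_*\cK\subset\cB .
\end{equation}

Write $\PP^1=\AA^1\sqcup\{\infty\}$, where $\infty$ is the line fixed by $B$, and choose $\gamma\colon\AA^1\to G$ with $\gamma(\ell)\infty=\ell$. Let $\Av(M)$ be the direct image with compact supports of $\one\boxtimes M$ under
\[
\AA^1\times G\to G,\qquad(\ell,z)\mapsto\gamma(\ell)z\gamma(\ell)^{-1}.
\]
There is a triangle $\Av(\kappa_B)\to\Ind\kappa\to\kappa_B$, and $\Av(\one_G)=\one_G(-1)[-2]$. Hence $\cE=\langle\cB,\Av(\cB)\rangle$.

\begin{definition}
A class variety $X$ is \emph{admissible} if $X_!\star_!\one_U\in\cB$.
\end{definition}

Note that $X_!\star_!\one_U$ is obtained by pushing $X_!$ to $G/U$ with compact supports and pulling back to $G$. We denote its restriction to $T$ by $\Res X$.

\begin{lemma}\label{lem:adm}
Let $X$ be admissible.
\begin{enumerate}
\item[(i)] The functor $X_!\star_!-$ preserves $\cB$ and $\cE$. In particular, convolutions of admissible class varieties are admissible.
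\item[(ii)] We have $\Res X\in\cK$, and $\Gamma_c(\varphi^{-1}(zU))\in\cT$ for all $z\in G$. In particular, $h_X=\sigma^*X_!$ satisfies $\Gamma_c(h_X)\in\cT$.
\item[(iii)] There is $\kappa_X\in\cK$ such that $X_!\cong\lambda^*\kappa_X$ on $T^\circ U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\kappa_B=\one_U\star_!\kappa$, we have $X_!\star_!\kappa_B\in\cB$ by \eqref{eq:BK}. Moreover, $\Gamma_c(X)(-1)[-2]=\Gamma_c(X_!\star_!\one_U)\in\cT$, so $X_!\star_!\one_G\in\cB$. By equivariance, $X_!\star_!\Av(M)\cong\Av(X_!\star_!M)$. This proves (i).

Objects of $\cB$ restrict on $T$ to objects of $\cK$, and have stalks in $\cT$. This is (ii).

The map $U\times T^\circ\to T^\circ U$, $(u,\lambda)\mapsto u\lambda u^{-1}$, is an isomorphism. So $X_!$ is pulled back from $T^\circ$ on this set, and we may take $\kappa_X=(\Res X)(1)[2]$.
\end{proof}

\subsection{The squaring map}

Let $C$ be the class variety $G\to G$, $y\mapsto y^2$. Then $C^{\star r}(1)=R_{\SL_2}(N_r)$. The orientable case reduces to $C$ as well (compare \cite[Chapter 5]{Vog}).

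\begin{lemma}\label{lem:klein}
The commutator map $G^2\to G$ is piecewise isomorphic to $C\star C$ over $G$. In particular, $[R_g^\pm]=[C^{\star2g}(\pm1)]$ in $\KV$.
\end{lemma}

\begin{proof}
The matrix $\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)\in G$ conjugates $\sigma(\theta)^{-1}$ to $\sigma(\theta)$. Every non-central $b\in G$ has one of $(1,0)$, $(0,1)$, $(1,1)$ as a cyclic vector. Hence there is a piecewise regular map $\iota\colon G\to G$ with $\iota(b)b^{-1}\iota(b)^{-1}=b$. Put $y_1=a\iota(b)$ and $y_2=y_1^{-1}b^{-1}$. Then $(a,b)\mapsto(y_1,y_2)$ is a piecewise isomorphism, and
\[
y_1^2y_2^2=y_1b^{-1}y_1^{-1}b^{-1}=aba^{-1}b^{-1}.\qedhere
\]
\end{proof}

The squaring map is not proper, so we enlarge it. The double cover
\[
\{(x,s)\in G\times\AA^1 : s^2=\tr x+2\}
\]
has a single singularity, an ordinary double point at $(-1,0)$. Let $D$ be its blow-up at this point, regarded as a class variety through $x$. It is smooth, and it is proper over $G$, so $D_!=D_*$.

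The chart of $D$ with coordinates $y=(x+1)/s$ is given by $\det y=1$ and $\tr y=s$. There $x=sy-1=y^2$, so this chart is $C$. Its complement is the blow-up of the cone $\{\tr x=-2\}$ at its vertex, which is the class variety $S=\lambda^{-1}(-1)\subset\tilde G$. Thus $D=C\sqcup S$.

\begin{lemma}\label{lem:CD}
The class varieties $D$, $S$ and $C$ are admissible. For $\varepsilon=\pm1$ and every admissible $X$,
\[
\tau\big((X\star S)(\varepsilon)\big)=0,\qquad \tau\big(C^{\star k}(\varepsilon)\big)=\tau\big(D^{\star k}(\varepsilon)\big).
\]
\end{lemma}

\begin{proof}
On a coset $zU$ with $z\notin B$, the trace is an affine coordinate. So over $(G\setminus B)/U$, the variety $D$ is a trivial $\AA^1$-bundle with coordinate $s$, and $S$ maps isomorphically. Over $T\setminus\{-1\}\subset B/U$, the variety $S$ is empty, and $D$ is the product of $\AA^1$ with the cover $s^2=(\lambda+1)^2/\lambda$, which is isomorphic to $\mathrm{sq}$. Over $-1$, the fibres of $D$ and $S$ are $\GG_m\sqcup(\PP^1\times\PP^1)$ and $\GG_m\sqcup\PP^1$. Hence $D$ and $S$ are admissible, and so is $C=D\setminus S$.

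Projecting to $\PP^1$ gives $[(X\star S)(\varepsilon)]=(q+1)[\varphi^{-1}(-\varepsilon U)]$. Its torsion polynomial vanishes by Lemmas \ref{lem:adm}(ii) and \ref{lem:pos}(i). The last equality follows by replacing $C$ with $D$ one factor at a time.
\end{proof}

\section{Purity modulo induced motives}\label{sec:purity}

\subsection{Comparing the two convolutions}

The following proposition is the heart of the paper.

\begin{proposition}\label{prop:key}
If $X$ is admissible, then $D_!\star_!X_!\equiv D_!\star_*X_!\bmod\cE$.
\end{proposition}

\begin{proof}
Put $F=\one\boxtimes X_!$ on $D\times G$. For a point $(d,y)$ of $D\times G$, write $z=x(d)y$. Consider
\[
\psi\colon D\times G\to\AA^1\times G,\qquad (d,y)\mapsto(\tr y,z),
\]
and the projection $p\colon\AA^1\times G\to G$. Since $D$ is proper over $G$, the two convolutions are $p_!\psi_!F$ and $p_*\psi_*F$. We compare both with $p_!\psi_*F$.

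\medskip\noindent\emph{Step 1: $p_!\psi_!F\equiv p_!\psi_*F$.} With $Y$ denoting a $2\times2$ matrix, let
\[
Q=\{([Y:w],\theta)\in\PP^4\times\AA^1 : \det Y=w^2,\ \tr Y=\theta w\}.
\]
This variety is proper over $\AA^1$ and contains $G$ as the open set $w\ne0$, by $y=Y/w$. On the boundary, $Y$ is nilpotent and $[Y]$ is determined by the line $\ell=\ker Y$. So the boundary is $\PP^1\times\AA^1$.

The map $\psi$ is the composite of $\rho\colon D\times G\to Q\times G$, $(d,y)\mapsto(y,z)$, with a proper map. Put $\Phi=\cone(\rho_!F\to\rho_*F)$. We must show that the direct image of $\Phi$ on $G$, with compact supports, lies in $\cE$. As $\rho$ is proper over $w\neq0$, the motive $\Phi$ is supported on $\PP^1\times\AA^1\times G$.

Fix a vector $v\neq0$, and let $Q_v\subset Q$ be the open set where $\det(v,Yv)\ne0$. It meets the boundary in the locus $\ell\ne\CC v$. In a basis starting with $v$ we may normalize
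\[
Y=\begin{pmatrix}a&a(\theta w-a)-w^2\\1&\theta w-a\end{pmatrix},
\]
so $Q_v\cong\AA^3$ with coordinates $(a,\theta,w)$. Define a function on $Q_v\times G$ by
\[
c=\tr(z\,Y^{\mathrm{adj}})+2w .
\]
For $w\ne0$ we have $\tr(zy^{-1})+2=c/w$. For $w=0$, the function $c$ vanishes exactly when $z\ell=\ell$. As a function of $z$, it is then a non-zero multiple of a matrix entry in a suitable basis, so it has no critical point on $G$. Hence
\[
(\theta,w,c)\colon Q_v\times G\to\AA^1\times\AA^2
\]
is smooth on an open neighbourhood $\Omega$ of $\{w=0\}$. We choose $\Omega$ disjoint from the closed set $\{y=-z\}$, over which the exceptional divisor of $D$ lies.

Over $\Omega$, the map $\rho$ is the base change of $\mathrm{id}_{\AA^1}\times\nu$, where
\[
\nu\colon\AA^1\times\GG_m\to\AA^2,\qquad(s,w)\mapsto(w,s^2w).
\]
On $\rho^{-1}(\Omega)$ the vector $v$ is cyclic for $y$, so $F\cong\theta^*h_X$ by equivariance. By smooth base change, $\Phi|_\Omega$ is the pull-back of $h_X\boxtimes\cone(\nu_!\one\to\nu_*\one)$.

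The map $\nu$ is compactified by the smooth surface $\{r^2c=s^2w\}\subset\AA^2\times\PP^1_{[s:r]}$. Its boundary consists of two curves meeting transversally in one point. The curve $r=0$ maps isomorphically onto the axis $w=0$, and the curve $w=c=0$ is a projective line over the origin. Therefore
\[
\cone(\nu_!\one\to\nu_*\one)\in\langle\one_{\{w=0\}},\ \delta_{(0,0)}\rangle .
\]

Let $L$ be either of the strata $\AA^1$, $\{\infty\}$ of $\PP^1$, and choose $v$ with $\CC v\notin L$. We have shown that the restriction of $\Phi$ over $L$ lies in
\[
\langle h_X\boxtimes\one_{L\times G},\ h_X\boxtimes\one_{\tilde G\cap(L\times G)}\rangle .
\]
The direct images of these generators on $G$ are tensor products of $\Gamma_c(h_X)\in\cT$ with $\Gamma_c(L)\otimes\one_G$, $(\one_T)_B$ or $\Av((\one_T)_B)$. They lie in $\cE$, which completes Step 1.

\medskip\noindent\emph{Step 2: $p_!\psi_*F\equiv p_*\psi_*F$.} The cone of the natural map is the link of $\psi_*F$ along $\theta=\infty$. The map
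\[
\AA^1\setminus\{\pm1\}\to\PP^1,\qquad\lambda\mapsto\theta=\lambda+\lambda^{-1},
\]
is \'etale, and $\lambda=0$ is its only point over $\theta=\infty$. So we may pull back to $T^\circ\times G$ and take the link along $\lambda=0$.

The base change of $\tr\colon G\to\AA^1$ to $T^\circ$ is $\tilde G^\circ=\lambda^{-1}(T^\circ)\subset\tilde G$. Hence the base change of $\psi$ is the composite of
\[
\tilde\psi\colon D\times\tilde G^\circ\to T^\circ\times\PP^1\times G,\qquad(d,y,\ell)\mapsto(\lambda,\ell,z),
\]
with the proper projection that forgets $\ell$. The link in question is thus the direct image on $G$ of the link $\Lambda\in\DM(\PP^1\times G)$ of $\tilde\psi_*F$.

Let $V\subset\PP^1$ be an open set over which $G\to G/B=\PP^1$ has a section. Conjugation by this section identifies $\tilde\psi$ over $V$ with $\mathrm{id}_V\times\psi_B$, where
\[
\psi_B\colon D\times T^\circ U\to T^\circ\times G,\qquad(d,y)\mapsto(\lambda(y),z).
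\]
By Lemma \ref{lem:adm}(iii), it identifies $F$ with $\lambda^*\kappa_X$. So it identifies $\Lambda$ over $V$ with $\one_V\boxtimes\Lambda_B$, where $\Lambda_B\in\DM(G)$ is the link of $\psi_{B*}\lambda^*\kappa_X$ along $\lambda=0$. We apply this to $V=\AA^1$ with the section $\gamma$, and to a neighbourhood of $\infty$ with a section taking the value $1$ there. It follows that the direct image of $\Lambda$ is an extension of $\Lambda_B$ by $\Av(\Lambda_B)$. It remains to prove that $\Lambda_B\in\cB$.

Put $M=D_!\star_*\one_U$. Since $D$ is smooth and is proper over $G$, the motive $M$ is dual to $D_!\star_!\one_U$ up to twist and shift. Hence $M\in\cB$. Let $\alpha$ be the automorphism $(\lambda,z)\mapsto(\lambda,z\lambda)$ of $T\times G$. Writing $y=u\lambda$, the K\"unneth formula shows that $\psi_{B*}\lambda^*\kappa_X$ is the restriction of $\alpha_*(\kappa_X\boxtimes M)$ to $T^\circ\times G$. The direct sum of the links of $\alpha_*(\kappa_X\boxtimes M)$ along $\lambda=0$ and $\lambda=\infty$ is
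\[
\cone(M\star_!\kappa_X\to M\star_*\kappa_X).
\]
This lies in $\cB$ by \eqref{eq:BK}, and so does its direct summand $\Lambda_B$.
\end{proof}

\begin{corollary}\label{cor:pure}
For all $k\ge0$ we have $(D^{\star k})_!\equiv(D^{\star k})_*\bmod\cE$.
\end{corollary}

\begin{proof}
For $k=0$ both sides are $\delta_1$. The functor $D_!\star_*-$ preserves $\cE$, by Lemma \ref{lem:adm}(i) and duality. If the statement holds for $X=D^{\star k}$, then
\[
(D\star X)_!=D_!\star_!X_!\equiv D_!\star_*X_!\equiv D_!\star_*X_*=(D\star X)_*.\qedhere
\]
\end{proof}

\subsection{The varieties of the recursion}

Direct images without supports do not commute with restriction to a point, so Corollary \ref{cor:pure} does not apply directly to the fibres over $\pm1$. We restrict to a curve instead. For $\varepsilon=\pm1$, define
\[
Z_k^\varepsilon=\{(\xi,s)\in D^{\star k}\times\GG_m : \varphi(\xi)=\sigma(\varepsilon(s^2-2))\}.
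\]
Let $\eta\colon\GG_m\to\AA^1$ be the \'etale map $s\mapsto\varepsilon(s^2-2)$, and let $\chi\colon T\to\AA^1$ be the trace. Their fibre product is the curve
\begin{equation}\label{eq:W}
W=\{y\in\GG_m : y\ne\pm i\},\qquad s=y+y^{-1},\quad\lambda=\varepsilon y^2 .
\end{equation}
The cover $\mathrm{sq}$ splits over $W$. So the pull-back of $\cK$ to $W$ lies in the subcategory generated by $\one_W$ and $\delta_{\pm1}$, and both $\Gamma_c$ and $\Gamma$ send it into $\cT$.

\begin{proposition}\label{prop:Z}
The variety $Z=Z_k^\varepsilon$ is smooth, and $\Gamma_c(Z)\equiv\Gamma(Z)\bmod\cT$. Consequently $\tau(Z)\ge0$.
\end{proposition}

\begin{proof}
Let $X=D^{\star k}$, and let $f\colon X_\sigma\to\AA^1$ be its base change along $\sigma$. The vector $(1,0)$ is cyclic for every element of $G\setminus B$. So the restriction of $X$ to $G\setminus B$ is the pull-back of $X_\sigma$ along the smooth map $\tr\colon G\setminus B\to\AA^1$, of which $\sigma$ is a section. It follows that $X_\sigma$ and $Z$ are smooth, of pure dimension $3k-2$ if $k\ge1$. It also follows, by smooth base change, that $\sigma^*X_*=f_*\one$. Therefore
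\[
\Gamma_c(Z)=\Gamma_c(\eta^*\sigma^*X_!),\qquad\Gamma(Z)=\Gamma(\eta^*\sigma^*X_*).
\]

We have $\sigma^*\kappa_B=0$ and $\sigma^*\Ind\kappa=\chi_*\kappa$. By the remark following \eqref{eq:W}, the functor $\Gamma\eta^*\sigma^*$ sends $\cE$ into $\cT$. Corollary \ref{cor:pure} now gives $\Gamma(Z)\equiv\Gamma(\eta^*\sigma^*X_!)\bmod\cT$.

It remains to show that the links of $\eta^*\sigma^*X_!$ at $s=0$ and $s=\infty$ lie in $\cT$. The map $y\mapsto y+y^{-1}$ of $\PP^1$ is \'etale at $y=i$ and $y=0$, which lie over these two points. So the links may be computed after pull-back to $W\setminus\{\pm1\}$. On this curve $\lambda\in T^\circ$, and the cyclic vector $(1,1)$ conjugates $\lambda$ to $\sigma(\chi(\lambda))$. Hence the pulled back motive is $\lambda^*\kappa_X$, which lies in $\langle\one\rangle$. Its links lie in $\cT$.

The last assertion follows from Lemma \ref{lem:pos}(ii).
\end{proof}

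\section{An Artin--Mumford class}\label{sec:AM}

We now find the first torsion class. It lives on a conic bundle whose discriminant contains two Cayley cubics.

\begin{proposition}\label{prop:AM}
We have $\tau(Z_2^+)\ge t^6$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:Z} and Lemma \ref{lem:top}, it suffices to find $2$-torsion in $H^3(\bar Z,\ZZ)$, where $\bar Z$ is a smooth projective model of a component of the fourfold $Z_2^+$.

Consider the open subset of $Z_2^+$ formed by the tuples $(x_1,x_2,s_1,s_2,s_3)$ with all $s_i\ne0$ and
\[
\tr x_1=\theta_1,\qquad\tr x_2=\theta_2,\qquad x_1x_2=\sigma(\theta_3),\qquad\text{where }\theta_i=s_i^2-2.
\]
The trace conditions determine $x_1$ from its first column $(a,c)$, and $\det x_1=1$ becomes
\[
a^2+\theta_3ac+c^2-\theta_1a-\theta_2c+1=0 .
\]
This is a smooth conic over $K=\CC(s_1,s_2,s_3)$. Let $K'$ be its function field, and let $\bar Z$ be a smooth projective model of $K'$. Completing squares shows that the Brauer class of the conic is the quaternion symbol $(\theta_3^2-4,\Delta)$, where $\Delta=\theta_1^2+\theta_2^2+\theta_3^2-\theta_1\theta_2\theta_3-4$. We have
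\[
\theta_3^2-4=s_3^2(s_3^2-4),\qquad\Delta=f_+f_-,\qquad f_\pm=s_1^2+s_2^2+s_3^2\pm s_1s_2s_3-4 .
\]
So the class is $\alpha_++\alpha_-$, where $\alpha_\pm=(s_3^2-4,f_\pm)$. In particular, $\alpha_+$ and $\alpha_-$ have the same image $\alpha\in\mathrm{Br}(K')$. The identity
\begin{equation}\label{eq:norm}
4f_\pm=(2s_1\pm s_2s_3)^2-(s_2^2-4)(s_3^2-4)
\end{equation}
and its permutations show that $\alpha_\pm=(s_i^2-4,f_\pm)$ for every $i$.

\emph{The class $\alpha$ is non-zero.} By \eqref{eq:norm}, the surface $f_\pm=0$ is irreducible, and its function field is obtained from $\CC(s_2,s_3)$ by adjoining a square root of $(s_2^2-4)(s_3^2-4)$. The element $s_3^2-4$ is not a square in this field, so $\alpha_\pm$ has a non-zero residue there. By Witt's theorem, the kernel of $\mathrm{Br}(K)\to\mathrm{Br}(K')$ is generated by $\alpha_++\alpha_-$. Since $\alpha_+$ and $\alpha_-$ are both non-zero, this kernel does not contain $\alpha_+$.

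\emph{The class $\alpha$ is unramified.} Let $v$ be a discrete valuation of $K'$ that is trivial on $\CC$. If $v(s_i)\ne0$ for some $i$, then $s_i^2-4$ is a square in the completion, and $\alpha$ vanishes there. Otherwise $f_+-f_-=2s_1s_2s_3$ is a unit, so one of $f_+$, $f_-$, say $f$, is a unit. If $s_3^2-4$ is also a unit, then $\alpha=(s_3^2-4,f)$ is unramified at $v$. If it is not, then $f$ is a square in the completion by \eqref{eq:norm}.

Thus $\alpha$ is a class of order two in $\mathrm{Br}(\bar Z)$. The conic splits over $K(\sqrt{s_3^2-4})$, which is a rational function field, so $\bar Z$ is unirational. Hence $H^2(\bar Z,\mathcal O)=0$, and $\mathrm{Br}(\bar Z)$ is the torsion subgroup of $H^3(\bar Z,\ZZ)$.
\end{proof}

\section{$\SL_2$-character stacks}

We can now run the recursion on the genus. For $k\ge0$ and $\varepsilon=\pm1$, put
\[
P_k^\varepsilon=\frac{\tau(D^{\star k}(\varepsilon))}{t^2(t^2-1)} .
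\]

\begin{proposition}\label{prop:rec}
We have $P_0^\varepsilon=0$ and $P_{k+1}^\varepsilon=(t^2+t^4)\,P_k^{-\varepsilon}+\tau(Z_k^\varepsilon)$.
\end{proposition}

\begin{proof}
For $k=0$ the fibre is a point or is empty. Let $X=D^{\star k}$. We stratify
\[
(X\star D)(\varepsilon)=\{(\xi,d) : \varphi(\xi)x(d)=\varepsilon\}
\]
according to the function $s$ on $D$. The locus $s\ne0$ is the variety of pairs $(\xi,s)\in X\times\GG_m$ with $\tr\varphi(\xi)=\varepsilon(s^2-2)$.
\begin{itemize}
\item Case $s=0$. This locus of $D$ is the disjoint union of $S$ and the surface $\{y\in C : \tr y=0\}$. That surface has class $q^2+q$ and lies over $-1$. By Lemma \ref{lem:CD}, the contribution to $\tau$ is $(t^2+t^4)\,\tau(X(-\varepsilon))$.
\item Case $s\ne0$ and $\varphi(\xi)\in B$. This stratum maps to the curve $W$ of \eqref{eq:W}, and its motive with compact supports is $\Gamma_c(W,\lambda^*\Res X)\in\cT$. It contributes $0$.
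\item Case $s\ne0$ and $\varphi(\xi)\notin B$. Record the first column of $\varphi(\xi)$, and conjugate $\varphi(\xi)$ into the image of $\sigma$ using the cyclic vector $(1,0)$. This identifies the stratum with $\AA^1\times\GG_m\times Z_k^\varepsilon$. It contributes $t^2(t^2-1)\,\tau(Z_k^\varepsilon)$.
\end{itemize}
The sum of the three contributions gives the formula.
\end{proof}

The following statement contains both theorems of the introduction.

\begin{theorem}\label{thm:main}
The $P_k^\pm$ are polynomials with non-negative integer coefficients, and $P_{k+1}^\pm\ge(t^2+t^4)P_k^\mp$. We have
\[
\tau(R_g^\pm)=t^2(t^2-1)P_{2g}^\pm,\qquad\tau(R_{\SL_2}(N_r))=t^2(t^2-1)P_r^+ .
\]
For $g\ge2$ and odd $r\ge3$,
\[
P_{2g}^-\ge t^6(t^2+t^4)^{2g-3},\qquad P_r^+\ge t^6(t^2+t^4)^{r-3}.
\]
In these cases, the classes of $R_g^-$, $[R_g^-/\SL_2]$, $R_{\SL_2}(N_r)$ and $\mathfrak X_{\SL_2}(N_r)$ in $\KS$ are not rational functions of $q$.
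\end{theorem}

\begin{proof}
The first sentence follows from Propositions \ref{prop:rec} and \ref{prop:Z}, and the formulas for $\tau$ from Lemmas \ref{lem:klein} and \ref{lem:CD}. Proposition \ref{prop:AM} gives $P_3^+\ge\tau(Z_2^+)\ge t^6$, and the lower bounds follow by induction. So $\tau$ does not vanish on the two varieties. Since $\SL_2$ is special, the classes of the stacks are obtained by dividing by $q^3-q$, and $\tau$ does not vanish on them either.
\end{proof}

Let $J_\pm$ be the conjugacy class of the non-central elements of trace $\pm2$.

\begin{corollary}\label{cor:punctures}
Let $g\ge2$. Let each of $O_1,\dots,O_m$ be one of $J_+$, $J_-$, $\{-1\}$, and suppose that an odd number of them have trace $-2$. Then the class of
\[
\Big\{(A_i,B_i,M_j)\in G^{2g}\times\prod_jO_j\ \Big|\ \prod_i[A_i,B_i]\prod_jM_j=1\Big\}
\]
is not a rational function of $q$.
\end{corollary}

\begin{proof}
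The variety $S$ is the disjoint union of $J_-$ and a projective line over $-1$, and $J_+=\{-1\}\star J_-$. So $J_\pm$ is admissible, and Lemma \ref{lem:CD} gives
\[
\tau\big((X\star J_\pm)(\varepsilon)\big)=-(1+t^2)\,\tau(X(\pm\varepsilon))
\]
for every admissible $X$. By Lemma \ref{lem:klein}, the torsion polynomial of the displayed variety is $(-1-t^2)^n\,\tau(R_g^-)\ne0$, where $n$ is the number of Jordan classes among the $O_j$.
\end{proof}

If disconnected groups are allowed, as they are in \cite{GHV}, the failure also occurs for closed orientable surfaces without a twist.

\begin{corollary}
Let $H=(\SL_2\times Q_8)/\{\pm(1,1)\}$, where $Q_8$ is the quaternion group. For $g\ge2$, the class of $R_H(\Sigma_g)$ is not a rational function of $q$.
\end{corollary}

\begin{proof}
Fix a homomorphism $\pi_1(\Sigma_g)\to H/\SL_2$, and lift the images of the generators to $Q_8$. The corresponding open and closed subset of $R_H(\Sigma_g)$ is $R_g^\varepsilon$, where $\varepsilon$ is the product of the commutators of the lifts. The value $\varepsilon=-1$ occurs. Since $P_{2g}^+\ge0$, its contribution to $\tau$ cannot be cancelled.
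\end{proof}

\begin{remark}\label{rem:open}
For the untwisted variety, Theorem \ref{thm:main} gives $P_{2g+2}^+\ge(t^2+t^4)^2P_{2g}^+\ge0$. So if $\tau(R_g^+)$ is non-zero in one genus, it is non-zero in all larger genera. By Proposition \ref{prop:rec}, this happens exactly when $\tau(Z_k^\varepsilon)\ne0$ for some $k$ with $\varepsilon=(-1)^{k+1}$. We do not know whether such a $k$ exists.
\end{remark}

\end{document}
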